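\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Characterizing Values with Fixed-Population\\ Invariance Axioms: Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Funaki, Koriyama, Nakada, and Tamura characterize the Shapley, CIS, and ENSC values on a fixed player set by efficiency, equal gain for two players, and nullified-game consistency. We give a short, self-contained proof of their theorem. Consistency of the Shapley value is read off from unanimity games, without a potential or an induction. Uniqueness follows from one inequality between two players whose payoffs deviate from the Shapley value in opposite directions, so consistency is needed only for pairs. We also prove the other two characterization theorems of the same authors. For the one on composition axioms, all implications follow from a single identity.
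\end{abstract}

\section{Introduction}\label{sec_intro}

An allocation rule for cooperative games with transferable utility (TU-games) is easier to defend if its recommendation survives a partial settlement. Once some payments have been made, solving what is left of the problem should give nobody a different payoff. The classical form of this requirement is \emph{consistency}, under which the players who have been paid leave the game. \citet{HM} use it to characterize the value of \citet{Shapley}.

\citet{FKNT}, henceforth FKNT, study three forms of the requirement under which nobody leaves. Their \emph{composition} axioms compare a direct allocation with one that passes through a provisional worth of the grand coalition.\footnote{Such axioms go back to \citet{Moulin} and \citet{Young}. See \citet{FKNTb} for their adaptation to TU-games.} Their \emph{active-player consistency} deducts the payoffs of some players from the coalitions that contain them. FKNT determine which efficient, linear, and symmetric (ELS) values meet these conditions (Theorems~\ref{thm_comp} and~\ref{thm_ac}). The third form, \emph{nullified-game consistency}, builds on \citet{KN} and turns the players who have been paid into null players. Its three versions lead to the Shapley, CIS, and ENSC values, with neither linearity nor symmetry assumed (Theorem~\ref{thm_ngc}). We prove all three theorems in full and keep their numbering.

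Our main contribution concerns Theorem~\ref{thm_ngc}, which has by far the longest proof. Most of that proof is about the Shapley value. FKNT establish its consistency from a potential representation and an inductive formula for the potential of the reduced game. We observe instead that the reduction is linear and sends each unanimity game to a multiple of a unanimity game.

For uniqueness, the fixed population creates an obstacle. Deleting a player always gives a smaller game, but nullifying a null player gives the same game back, so the usual recursion can be circular. FKNT get around this with an auxiliary minimal-right axiom, a lemma deriving that axiom, a lemma on the persistence of null players under reduction, and an induction with three cases. We show that the circularity is harmless. If two efficient solutions differ, their difference $d$ has coordinates $d_i>0>d_j$. In a counterexample with as many null players as possible, the reduction to $\{i,j\}$ gives $d_i-d_j\le |d_i+d_j|$, which is absurd. This argument also shows that consistency for pairs is enough (Corollary~\ref{cor_pairs}).

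For Theorem~\ref{thm_comp}, we compute the amount by which an ELS value fails each composition axiom. It is the same vector for all three axioms. This removes the passage through renegotiation-proofness in FKNT, together with the separate treatment of the two directions and of the egalitarian value.

Several ingredients are borrowed. Checking a linear statement on unanimity games is the method of \citet{Shapley}, and \citet{PS} study the Hart--Mas-Colell reduction as an operator on games. Comparing two solutions pair by pair in an induction is the method of \citet{Myerson} and \citet{HM}, and \citet{Beal} replace deletion by nullification in characterizations of this kind. The pair equation \eqref{eq_pair}, its rewriting by efficiency, and the idea of counting null players all appear in FKNT. What we add is the sign argument, which makes that equation sufficient by itself. The decompositions \eqref{eq_dec} are also in FKNT. Finally, their arguments for Theorem~\ref{thm_ac} and for the CIS and ENSC values are already short, and we only condense them.

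Section~\ref{sec_prelim} fixes notation, and Section~\ref{sec_els} recalls the ELS values. Section~\ref{sec_comp} proves Theorems~\ref{thm_comp} and~\ref{thm_ac}. Section~\ref{sec_ngc} proves Theorem~\ref{thm_ngc} and can be read directly after Section~\ref{sec_def}. Section~\ref{sec_conc} contains closing comments, and the appendix proves a standard lemma.

\section{Preliminaries}\label{sec_prelim}

The player set $N=\{1,\dots,n\}$, $n\ge2$, never changes. A game is a map $v:2^N\to\mR$ with $v(\emptyset)=0$, and $\V$ is the vector space of games. Any map $\varphi:\V\to\mR^n$ is called a solution. We write $\one=(1,\dots,1)$, and $\overline{x}$ for the mean of the coordinates of $x\in\mR^n$.

The \textbf{unanimity game} $u_A$, for $\emptyset\ne A\subseteq N$, has worth $1$ on the supersets of $A$ and $0$ elsewhere. These games form a basis of $\V$ \citep{Shapley}. The \textbf{additive game} $\widehat{x}$, the \textbf{dual game} $v^*$, and the \textbf{nullified game} $v|_S$ are given by
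\[
\widehat{x}(T)=\sum_{k\in T}x_k,\qquad v^*(T)=v(N)-v(N\setminus T),\qquad v|_S(T)=v(T\cap S).
\]
Player $k$ is \textbf{null} in $v$ if $v(T)=v(T\setminus\{k\})$ for all $T\subseteq N$. With the abbreviation $v_{-k}:=v|_{N\setminus\{k\}}$, this says that $v_{-k}=v$. Nullifications commute, and repeating one has no effect. Hence the null players of $v_{-k}$ include $k$ and all null players of $v$.

\section{ELS Values}\label{sec_els}

\subsection{Definitions}\label{sec_def}

An ELS value is a solution with the next three properties.

\medskip
\noindent\textbf{Efficiency (E)}: $\sum_{k\in N}\varphi_k(v)=v(N)$ in every game $v$.

\noindent\textbf{Linearity (L)}: The map $\varphi:\V\to\mR^n$ is linear.

\noindent\textbf{Symmetry (SYM)}: $\varphi_{\pi(i)}(\pi v)=\varphi_i(v)$ for every game $v$, player $i$, and permutation $\pi$ of $N$, where $\pi v(T):=v(\pi^{-1}(T))$.
\medskip

The Shapley value $Sh$ is the linear solution that, in $u_A$, pays $1/|A|$ to each member of $A$ and $0$ to everyone else. The CIS and ENSC values of \citet{DF} both have the form
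\begin{equation}\label{eq_base}
\varphi_i(v)=b_i(v)+\frac1n\Bigl(v(N)-\sum_{k\in N}b_k(v)\Bigr),
\end{equation}
with $b_k(v)=v(\{k\})$ for CIS and $b_k(v)=v^*(\{k\})$ for ENSC. It is immediate from the definitions that these three solutions are ELS values and pay $x$ in the additive game $\widehat{x}=\sum_k x_ku_{\{k\}}$.

\subsection{A Representation}

For $1\le s<n$, let $m_s(v)$ be the mean worth of the $s$-element subsets of $N$, and let $m_s^{-i}(v)$ be the mean worth of those that omit $i$. The solutions of \citet{Dragan} are
\[
\psi^s_i(v)=\frac{v(N)}{n}+\frac{n-1}{s}\bigl(m_s(v)-m_s^{-i}(v)\bigr).
\]
The list is completed by the egalitarian value $\psi^n(v)=ED(v)=\frac{v(N)}{n}\one$.

\begin{lemma}\label{lem_rep}
Every ELS value can be written as $\varphi=\sum_{s=1}^n\alpha_s\psi^s$ with $\sum_{s=1}^n\alpha_s=1$. For any such representation,
\begin{equation}\label{eq_add}
\varphi(\widehat{x})=x-\alpha_n(x-\overline{x}\one)\qquad\text{for all }x\in\mR^n.
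\end{equation}
\end{lemma}

The representation is due to \citet{RVZ}, and \eqref{eq_add} appears in FKNT; see also \citet{Wang}. Appendix~\ref{app} gives a short proof of both. By \eqref{eq_add}, the number $\alpha_n$ is determined by $\varphi$. Thus $\varphi$ is an affine combination of $\psi^1,\dots,\psi^{n-1}$ exactly when $\alpha_n=0$.

\section{Composition Axioms and Active-Player Consistency}\label{sec_comp}

\subsection{Composition Axioms}

Let $v^t$ be the game $v$ with the worth of $N$ reset to $t$. A provisional allocation $x$ gives rise to three games. For $\emptyset\ne T\subseteq N$, put
\begin{gather*}
U(x,v)(T)=v(T)-\widehat{x}(T),\qquad D_O(x,v)(T)=v(N)-\widehat{x}(N\setminus T),\\
D_I(x,v)(T)=\begin{cases}\widehat{x}(T)&\text{if }T\ne N,\\ v(N)&\text{if }T=N.\end{cases}
\end{gather*}
Each axiom below is imposed for all $v\in\V$ and $t\in\mR$, with $x=\varphi(v^t)$.

\medskip
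\noindent\textbf{Composition Up (CU)}: $\varphi(v)=x+\varphi(U(x,v))$.

\noindent\textbf{Outsider-Guaranteed Composition Down (CD$_{\text{O}}$)}: $\varphi(v)=\varphi(D_O(x,v))$.

\noindent\textbf{Insider-Guaranteed Composition Down (CD$_{\text{I}}$)}: $\varphi(v)=\varphi(D_I(x,v))$.

\begin{theorem}[FKNT]\label{thm_comp}
For an ELS value $\varphi$, each of (CU), (CD$_{\text{O}}$), and (CD$_{\text{I}}$) holds if and only if $\varphi$ is an affine combination of $\psi^1,\dots,\psi^{n-1}$ or $\varphi=ED$.
\end{theorem}

\begin{proof}
Fix $v$ and $t$, and put $x=\varphi(v^t)$ and $c=v(N)-t$. By (E), $\widehat{x}(N)=t$, so
\begin{equation}\label{eq_dec}
\begin{aligned}
v&=v^t+cu_N, &\qquad U(x,v)&=v-\widehat{x},\\
D_I(x,v)&=\widehat{x}+cu_N, & D_O(x,v)&=\widehat{x}+cu_N^*.
\end{aligned}
\end{equation}
By (E) and (SYM), $\varphi(u_N)=\varphi(u_N^*)=\one/n$. Applying (L) to \eqref{eq_dec}, we find that $\varphi(v)=x+\frac cn\one$ and that the three discrepancies
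\[
x+\varphi(U(x,v))-\varphi(v),\qquad \varphi(v)-\varphi(D_O(x,v)),\qquad \varphi(v)-\varphi(D_I(x,v))
\]
all equal $x-\varphi(\widehat{x})$. By \eqref{eq_add},
\begin{equation}\label{eq_defect}
x-\varphi(\widehat{x})=\alpha_n(x-\overline{x}\one)=\alpha_n\bigl(\varphi(v)-ED(v)\bigr).
\end{equation}
This vanishes for all $v$ and $t$ if and only if $\alpha_n=0$ or $\varphi=ED$.
\end{proof}

\begin{remark}
The last expression in \eqref{eq_defect} does not involve $t$, and the first does not involve $v(N)$. So the same proof covers the restricted axioms mentioned by FKNT, in which $0\le t\le v(N)$ for (CU) and $0\le v(N)\le t$ for the other two.
\end{remark}

\subsection{Active-Player Consistency}

Here the players outside a coalition $S$ are paid first, and each coalition is charged for the payments to its own members.

\medskip
\noindent\textbf{Active-Player Consistency (AC)}: Let $v\in\V$ and $S\subsetneq N$, and let $y\in\mR^n$ equal $0$ on $S$ and $\varphi(v)$ off $S$. Then $\varphi_i(v-\widehat{y})=\varphi_i(v)$ for all $i\in S$.

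\begin{theorem}[FKNT]\label{thm_ac}
An ELS value satisfies (AC) if and only if it is an affine combination of $\psi^1,\dots,\psi^{n-1}$.
\end{theorem}

\begin{proof}
For $i\in S$, (L) and \eqref{eq_add} give $\varphi_i(v)-\varphi_i(v-\widehat{y})=\varphi_i(\widehat{y})=\alpha_n\overline{y}$. For $v=u_N$ and $S=\{1\}$ we have $\overline{y}=(n-1)/n^2\ne0$. Hence (AC) holds if and only if $\alpha_n=0$.
\end{proof}

\section{Nullified-Game Consistency}\label{sec_ngc}

From now on solutions are arbitrary, and Lemma~\ref{lem_rep} is not used. Given a solution $\varphi$ and a coalition $S$ with $|S|\ge2$, write $S^c=N\setminus S$ and define three reduced games on $N$:\footnote{FKNT write $R^{\mathrm{X},S}(\varphi(v),v)$ for our $R^{\mathrm{X},S}_\varphi v$. They state Theorem~\ref{thm_ngc} for $n\ge3$. The proof below applies to all $n\ge2$.}
\begin{align*}
(R^{\mathrm{HM},S}_\varphi v)(T)&=
\begin{cases}
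v(T\cup S^c)-\sum_{j\in S^c}\varphi_j(v|_{T\cup S^c})&\text{if }T\cap S\ne\emptyset,\\
0&\text{otherwise,}
\end{cases}\\
(R^{\mathrm{F},S}_\varphi v)(T)&=
\begin{cases}
v(N)-\sum_{j\in S^c}\varphi_j(v|_{\{j\}})&\text{if }S\subseteq T,\\
v(T\cap S)&\text{otherwise,}
\end{cases}\\
(R^{\mathrm{M},S}_\varphi v)(T)&=
\begin{cases}
v(T\cup S^c)-\sum_{j\in S^c}\varphi_j(v^*|_{\{j\}})&\text{if }T\cap S\ne\emptyset,\\
0&\text{otherwise.}
\end{cases}
\end{align*}
Each expression depends on $T$ only through $T\cap S$, so the players in $S^c$ are null in all three games. There is one consistency axiom for each $\mathrm{X}\in\{\mathrm{HM},\mathrm{F},\mathrm{M}\}$, and it is combined with a condition on games in which at most two players matter.

\medskip
\noindent\textbf{X-Nullified Game Consistency (X-NGC)}: $\varphi_i(R^{\mathrm{X},S}_\varphi v)=\varphi_i(v)$ whenever $v\in\V$, $|S|\ge2$, and $i\in S$.

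\noindent\textbf{Equal Gain for Two Players (EG)}: $\varphi_i(v)-v(\{i\})=\varphi_j(v)-v(\{j\})$ whenever all players outside $\{i,j\}$ are null in $v$.

\begin{theorem}[FKNT]\label{thm_ngc}
Exactly one solution satisfies (E), (EG), and (X-NGC). It is
\begin{itemize}\itemsep0pt
\item[(I)] the Shapley value if $\mathrm{X}=\mathrm{HM}$;
\item[(II)] the CIS value if $\mathrm{X}=\mathrm{F}$;
\item[(III)] the ENSC value if $\mathrm{X}=\mathrm{M}$.
\end{itemize}
\end{theorem}

We first verify the axioms for the three values and then prove uniqueness.

\begin{proof}[Proof of existence]
All three values satisfy (E). If all players outside a pair $\{i,j\}$ are null in $v$, then $v=\widehat{x}+cu_{\{i,j\}}$ for some $c$, where $x_k=v(\{k\})$. Each of the values is linear, pays $x$ in $\widehat{x}$, and treats $i$ and $j$ equally in $u_{\{i,j\}}$. This gives (EG).

\smallskip
\noindent(I) For $\varphi=Sh$, both sides of (HM-NGC) are linear in $v$, so we may take $v=u_A$. Put $B=A\cap S$. The game $u_A|_{T\cup S^c}$ is zero unless $B\subseteq T$. In that case it is $u_A$, and the players in $S^c$ receive $1-|B|/|A|$ in total. Therefore
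\[
R^{\mathrm{HM},S}_{Sh}\,u_A=\frac{|B|}{|A|}\,u_B,
\]
read as the zero game if $B=\emptyset$. In this game $Sh$ pays $1/|A|$ to each member of $B$ and $0$ to the other members of $S$, just as it does in $u_A$.

\smallskip
\noindent(II) and (III) Write the value in the form \eqref{eq_base}, and let $w$ be its reduced game. The payment to $j\in S^c$ in the definition of $w$ is $\varphi_j(b_j(v)u_{\{j\}})=b_j(v)$, so $w(N)=v(N)-\sum_{j\in S^c}b_j(v)$. For $j\in S^c$ we have $b_j(w)=0$, because $j$ is null in $w$. For $i\in S$, the definition of $w$ and $|S|\ge2$ give $b_i(w)=b_i(v)$. Hence, for $i\in S$, neither summand of \eqref{eq_base} changes when $v$ is replaced by $w$.
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $\varphi$ and $\varphi'$ satisfy (E), (EG), and (X-NGC), and suppose that $d:=\varphi-\varphi'$ is not identically zero. Among the games with $d(v)\ne0$, choose one with the largest number of null players. By (E), the coordinates of $d(v)$ sum to zero, so there are players $i$ and $j$ with
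\[
d_i(v)>0>d_j(v).
\]
Apply (X-NGC) with $S=\{i,j\}$, and then (EG) in the reduced game:
\begin{equation}\label{eq_pair}
\varphi_i(v)-\varphi_j(v)=(R^{\mathrm{X},S}_\varphi v)(\{i\})-(R^{\mathrm{X},S}_\varphi v)(\{j\}).
\end{equation}
The same equation holds for $\varphi'$.

\smallskip
\noindent(I) By (E) in the game $v_{-j}$, we have $(R^{\mathrm{HM},S}_\varphi v)(\{i\})=(\varphi_i+\varphi_j)(v_{-j})$, and likewise with $i$ and $j$ exchanged. Subtracting the two versions of \eqref{eq_pair} gives
\[
d_i(v)-d_j(v)=(d_i+d_j)(v_{-j})-(d_i+d_j)(v_{-i}).
\]
For every $k$, either $v_{-k}=v$, or $v_{-k}$ has more null players than $v$ and so $d(v_{-k})=0$. Each of the two terms on the right is thus $d_i(v)+d_j(v)$ or $0$. It follows that
\[
d_i(v)-d_j(v)\le|d_i(v)+d_j(v)|,
\]
which contradicts $d_i(v)>0>d_j(v)$.

\smallskip
\noindent(II) and (III) The right side of \eqref{eq_pair} is $v(\{i\})-v(\{j\})$ for $\mathrm{X}=\mathrm{F}$. For $\mathrm{X}=\mathrm{M}$ the payments to $S^c$ cancel, leaving $v(N\setminus\{j\})-v(N\setminus\{i\})$. Neither expression involves the solution, so $d_i(v)=d_j(v)$, again a contradiction.
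\end{proof}

The uniqueness proof of FKNT for part (I) uses reductions to coalitions of size $n-1$ as well as to pairs. The proof above uses only pairs, as theirs already does for parts (II) and (III). It therefore gives slightly more.

\begin{corollary}\label{cor_pairs}
Theorem~\ref{thm_ngc} remains true if (X-NGC) is required only for $|S|=2$.
\end{corollary}

\section{Conclusion}\label{sec_conc}

The characterization of the Shapley value by nullified-game consistency rests on two facts. Its reduction sends unanimity games to multiples of unanimity games, and the pair equation rules out deviations of opposite signs. In particular, one need not know beforehand what a solution pays to null players. The characterizations by composition axioms and by active-player consistency rest on one number, the weight $\alpha_n$ of the egalitarian value, which appears as a factor in every discrepancy.

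\appendix
\section{Proof of Lemma~\ref{lem_rep}}\label{app}

Each $\psi^s$ is linear and symmetric, and $\psi^n$ is efficient. For $s<n$, all $s$-element coalitions omit the same number of players, so the mean of $m_s^{-i}(v)$ over $i$ is $m_s(v)$. Hence $\psi^s$ is efficient too.

For $S\ne\emptyset$, let $e_S$ be the game with worth $1$ at $S$ and $0$ elsewhere. An ELS value $\varphi$ pays $\one/n$ in $e_N$. If $|S|=r<n$, then by (SYM) it pays each member of $S$ in $e_S$ an amount $p_r(\varphi)$ that depends on $S$ only through $r$. The other players receive a common amount, which is then fixed by (E). By (L), the numbers $p_1(\varphi),\dots,p_{n-1}(\varphi)$ determine $\varphi$.

If $i\in S$, then $m_s^{-i}(e_S)=0$, while $m_s(e_S)\ne0$ exactly when $s=|S|$. So for $r<n$ and $s\le n$, we have $p_r(\psi^s)\ne0$ if and only if $r=s$. Put $\alpha_s=p_s(\varphi)/p_s(\psi^s)$ for $s<n$, and $\alpha_n=1-\sum_{s<n}\alpha_s$. Then $\sum_{s=1}^n\alpha_s\psi^s$ is an ELS value with the same numbers $p_r$ as $\varphi$, and hence equals $\varphi$.

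Finally, for $s<n$ we have $m_s(\widehat{x})=s\overline{x}$ and $m_s^{-i}(\widehat{x})=s(n\overline{x}-x_i)/(n-1)$. Therefore
\[
\psi^s_i(\widehat{x})=\overline{x}+(n-1)\overline{x}-(n\overline{x}-x_i)=x_i.
\]
Together with $\psi^n(\widehat{x})=\overline{x}\one$, this gives \eqref{eq_add}. \qed

\end{document}
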